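# Optimal time for quantum information transfer between flux qubits coupled to a resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a universal constant, how fast quantum information can be moved between two flux qubits coupled to one resonator with strengths $g_a$ and $g_b$. The optimal time is of order $1/\sqrt{g_ag_b}$ per transferred qubit. It is reached with fixed level spacings, and it improves on single-photon schemes by a factor that grows without bound with the coupling ratio. Conversely, the fidelity of sending $n$ qubits in a time $T$ never exceeds $4^{-n}\exp(4\sqrt{g_ag_b}\,T)$, whatever the local controls, memories, prior entanglement and resonator state. For very unequal couplings, with feedforward allowed and the resonator starting and ending in vacuum, the minimum time for one qubit is $\sqrt{2\pi/(g_ag_b)}$ to leading order.

*Introduction.*—A microwave resonator is the standard link between distant superconducting qubits [1]. A basic task for such a link is quantum information transfer (QIT), for example from a processing qubit to a memory qubit [2]. The two devices need not be alike, and a well-isolated memory may couple to the resonator much more weakly than the processor does. We write $g_s$ and $g_w$ for the stronger and the weaker of the couplings $g_a,g_b$, and set
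$$
g=\sqrt{g_ag_b},\qquad r=g_s/g_w .
$$

For $\Lambda$-type flux qubits, Yang [3] replaced adiabatic passage [4] by two resonant Raman steps. His scheme tolerates nonuniform devices and leaves the level spacings fixed. It takes a time of about $\pi\Delta_a/2g_a^2+\pi\Delta_b/2g_b^2$, with detunings $\Delta_j\gg g_j$. Related work leaves the ultimate speed of this setup undetermined, for three reasons.

(i) Resonant schemes [5] and time-optimal solutions in the single-excitation sector [6] use few photons. Their duration is therefore at least of order $1/g_w$.

(ii) Geometric phase gates [7–9] have a strength proportional to $g_ag_b$, but they form only one family of controls. Commutator bounds for spin-boson systems [10] cover general controls, but they do not limit how many qubits can be sent once a first signal has arrived.

(iii) General bounds on communication and entangling rates [11,12] involve the norm of the interaction, which is infinite here. Energy bounds on storing many qubits in one mode [13] do not apply to a bus that is reused.

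In this paper we establish the following.

(a) For arbitrary local controls, $n$ qubits cannot be transferred faithfully in less than $(\ln2/2)\,n/g$. A time $2\pi n/g$ suffices in the strong-drive limit, without tuning the levels or emptying the resonator. Thus the capacity of the resonator is of order $g$ qubits per unit time, however many photons are used.

(b) For one qubit, the optimal time lies between $\sqrt{2\pi/3}/g$ and $(\pi+\sqrt{2\pi})/g$.

(c) As $r\to\infty$, the optimal time with feedforward and vacuum boundary conditions is $[\sqrt{2\pi}+o(1)]/g$. Our protocol attains it with a Rabi frequency that scales optimally with $r$.

The protocols use known state-dependent forces [7,8]. The main new ingredient is an exact representation of the bus dynamics by local evolutions, Eq. (8).

*Basic theory.*—Each qubit $j=a,b$ has logical levels $|0\rangle,|1\rangle$ and an upper level $|2\rangle$. As in Ref. [3], the resonator couples only to $|0\rangle\leftrightarrow|2\rangle$, each pulse addresses one transition, and dissipation is left out. In the rotating frame, with $\hbar=1$,
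$$
H(t)=\sum_{j}\,[V_j+h_j(t)],\qquad V_j=g_j(c^\dagger\sigma_j+c\,\sigma_j^\dagger),\qquad \sigma_j=|0\rangle\langle2|_j . \tag{1}
$$
Here $c$ annihilates a photon, and $N=c^\dagger c$.

In our protocols, $h_j$ consists of a fixed term $\Delta_j|2\rangle\langle2|$ and pulses $\Omega(e^{i\phi(t)}|2\rangle\langle l|+\text{H.c.})$, with $l=0,1$ and $\Omega\ge|\Delta_j|$. The speed limits allow much more. There, *node* $j$ is qubit $j$ together with a finite memory of any size, and $h_j(t)$ is any piecewise continuous Hamiltonian of that node.

Because $H$ is linear in $c$ and $c^\dagger$, its Dyson series converges at all times on finite-photon states and keeps all moments of $N$ finite. We differentiate on such states and extend bounded identities by continuity. Mixed states are purified.

*A). Qubit-resonator-pulse state-dependent force.* Drive $|0\rangle\leftrightarrow|2\rangle$ on both qubits, with phases $\phi_j(t)$ linear in time. In the frame defined by $\exp(i\phi_j|2\rangle\langle2|_j)$, the Hamiltonian on these two levels is, up to a constant,
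$$
H=\sum_j\Big(\frac{W_j}{2}S_j+K_j\Big),\qquad K_j=\dot\phi_j|2\rangle\langle2|_j+g_j(e^{i\phi_j}c^\dagger\sigma_j+\text{H.c.}). \tag{2}
$$
Here $W_j=\sqrt{4\Omega^2+\Delta_j^2}$, and
$$
S_j=\big[2\Omega(\sigma_j+\sigma_j^\dagger)+\Delta_j(|2\rangle\langle2|-|0\rangle\langle0|)_j\big]/W_j
$$
has eigenstates $|\pm\rangle$ with eigenvalues $\pm1$.

Split $K_j=K_j^\parallel+K_j^\perp$ into parts that commute and anticommute with $S_j$, and write $K^\parallel,K^\perp$ for the sums over $j$. Let $\psi_0(t)$ evolve under $H-K^\perp$, and put $G=\sum_jS_jK_j^\perp/W_j$. Since $[\sum_jW_jS_j/2,G]=K^\perp$,
$$
(i\partial_t-H)(1-G)\psi_0=\big([K^\parallel,G]+K^\perp G-i\dot G\big)\psi_0 . \tag{3}
$$
The operator on the right has degree at most two in $c,c^\dagger$, with coefficients $O(1/\Omega)$. The field in $\psi_0$ undergoes only a bounded displacement. Hence, if $\langle N^2\rangle$ is initially finite, dropping $K^\perp$ changes the state by $O(1/\Omega)$ in norm over any fixed time.

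The part of $\sigma_j$ that commutes with $S_j$ is $(\Omega/W_j)S_j$. The remaining coupling is therefore $v_jS_j(e^{i\phi_j}c^\dagger+\text{H.c.})$, where $v_j=g_j\Omega/W_j$ tends to $g_j/2$ as $\Omega\to\infty$. Composing displacements $D(\alpha)=e^{\alpha c^\dagger-\alpha^*c}$ gives the propagator, up to known single-qubit phases:
$$
D(\alpha_aS_a+\alpha_bS_b)\,e^{i\theta S_aS_b},\qquad
\alpha_j=-iv_j\!\int\! e^{i\phi_j}dt,\qquad
\theta=\operatorname{Im}\!\int(\alpha_a^*\dot\alpha_b+\alpha_b^*\dot\alpha_a)\,dt . \tag{4}
$$
For $\theta=\pi/4$, the second factor is equivalent under single-qubit phases to the gate CZ that reverses the sign of $|{-}{-}\rangle$. We use two paths.

The *loop gate* is the usual one [7–9]. It has $\phi_a=\phi_b=2\pi t/t_1$. At time $t_1$ both displacements vanish, and $\theta=v_av_bt_1^2/\pi$.

In the *echo gate*, one qubit $j$ has $\phi_j=0$ and is flipped, $|+\rangle\leftrightarrow|-\rangle$, at times $t_2/2$ and $t_2$. The other qubit $k$ has $\phi_k=\pi/2$. The first flip reverses the force, so
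$$
\alpha_j=-iv_jm(t),\qquad \alpha_k=v_kt,\qquad m(t)=\min(t,t_2-t).
$$
At time $t_2$ we have $\theta=v_av_bt_2^2/2$, and the displacement $D(v_kt_2S_k)$ remains.

Setting $\theta=\pi/4$ in the two cases gives
$$
t_1=\frac{\pi}{2\sqrt{v_av_b}}\to\frac{\pi}{g},\qquad
t_2=\sqrt{\frac{\pi}{2v_av_b}}\to\frac{\sqrt{2\pi}}{g}. \tag{5}
$$

*B). Single-qubit pulses.* A bounded number of resonant pulses on the two allowed transitions produces any unitary on the three levels, up to a global phase. This takes a time $O(1/\Omega)$, so the resonator coupling causes an error $O(1/\Omega)$ in norm. All known phases are absorbed into these pulses.

*C). Two elementary estimates.* Both $V_j^2$ and $(i[V_j,N])^2$ are at most $g_j^2(N+1)$. Thus $|d\langle N\rangle/dt|\le(g_a+g_b)\sqrt{\langle N\rangle+1}$. If the resonator is empty at $t=0$, then in either direction of time
$$
\|V_j\psi(t)\|\le g_j\sqrt{\langle N\rangle+1}\le g_j\big[1+(g_a+g_b)|t|/2\big]. \tag{6}
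$$

Next, let $\psi$ and $\psi'$ start from the same unit vector and evolve under $H$ and $H'$. The angle between them obeys
$$
\arccos|\langle\psi'(T)|\psi(T)\rangle|\le\int_0^T\|(H-H')\psi(t)\|\,dt , \tag{7}
$$
because the right side is the length of the path of $\psi$ in the interaction picture of $H'$.

*D). The bus as an average of local evolutions.* Introduce a fictitious mode $f$, and let $J\psi=\psi\otimes|0\rangle_f$. With $z_a=-1$ and $z_b=1$, define
$$
c_j=\frac{g_jc+z_jgf}{\sqrt{g_j^2+g^2}} .
$$
Since $[c_a,c_b^\dagger]\propto g_ag_b-g^2=0$, these are two independent modes. Let side $A$ consist of node $a$ and mode $c_a$, and side $B$ of node $b$ and mode $c_b$. We claim that the propagator of Eq. (1) satisfies, for all controls,
$$
JU(T)=e^{2gT}\lim_{\epsilon\to0}\,\mathbb E_\epsilon[\,U_A\otimes U_B\,]\,J . \tag{8}
$$
Here $\mathbb E_\epsilon$ is a probability average over product unitaries, and the limit is in operator norm.

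To prove this, consider
$$
\widetilde H=H+g\sum_jz_j(f^\dagger\sigma_j+\text{H.c.})
=\sum_j\Big[\sqrt{g_j^2+g^2}\,(c_j^\dagger\sigma_j+\text{H.c.})+h_j\Big].
$$
This Hamiltonian does not couple $A$ to $B$. Because $fJ=0$,
$$
-iJH=-i\widetilde HJ+g\sum_j iz_j\sigma_jf^\dagger J . \tag{9}
$$
The last term is bounded, and we reproduce it with random local kicks.

Take $\varphi$ uniform on $[0,2\pi]$ and an independent fair sign $\zeta$. Set
$$
L_j=f-iz_j\sigma_j,\qquad M_j=e^{i\varphi}L_j+e^{-i\varphi}L_j^\dagger+\zeta|1\rangle\langle1|_j .
$$
The Hermitian operator $M_j$ is a sum of an operator on $A$ and an operator on $B$, since $f$ is a linear combination of $c_a$ and $c_b$. Hence $e^{i\epsilon M_j}$ is a product unitary. Moreover, $\mathbb EM_j=0$ and
$$
\mathbb E[M_j^2]\,J=\big(L_jL_j^\dagger+L_j^\dagger L_j+|1\rangle\langle1|_j\big)J=2\,(1-iz_j\sigma_jf^\dagger)J . \tag{10}
$$
The operator $M_j^3J$ is bounded uniformly in $\varphi$ and $\zeta$. Taylor's formula therefore gives, in operator norm,
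$$
iz_j\sigma_jf^\dagger J=J+\epsilon^{-2}\big(\mathbb Ee^{i\epsilon M_j}-1\big)J+O(\epsilon).
$$
Equation (9) becomes
$$
-iJH=(2g+\mathcal L_\epsilon)J+O(g\epsilon),\qquad
\mathcal L_\epsilon=-i\widetilde H+\frac{g}{\epsilon^2}\sum_j\big(\mathbb Ee^{i\epsilon M_j}-1\big). \tag{11}
$$

Let $P_\epsilon(T,t)$ be the propagator generated by $\mathcal L_\epsilon$. Its Dyson series in the kicks is the average of the $\widetilde H$ evolution interrupted by $e^{i\epsilon M_a}$ and $e^{i\epsilon M_b}$ at independent Poisson times, each of rate $g/\epsilon^2$. Thus $P_\epsilon$ is an average of product unitaries, and $\|P_\epsilon\|\le1$. By Eq. (11), the $t$ derivative of $e^{2g(T-t)}P_\epsilon(T,t)JU(t)$ has norm $O(g\epsilon e^{2gT})$. Integrating from $0$ to $T$ proves Eq. (8).

The splitting with a vacuum mode is borrowed from joint quadrature measurements [14]. Product-unitary expansions are known for bounded interactions [12], and the use of noise to remove entangling power appears in Ref. [15]. What is new in Eq. (8) is a weight $e^{2gT}$ that does not depend on the photon number.

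*Quantum information transfer.*—The task is
$$
(x|0\rangle+y|1\rangle)_a|1\rangle_b\to|1\rangle_a(x|0\rangle+y|1\rangle)_b . \tag{12}
$$
We measure its quality by the entanglement fidelity $F$. The input starts in a maximally entangled state $\Phi$ with an untouched reference $R$, and $F$ is the probability that $R$ and the output end in $\Phi$. We write $\Pi$ for the projector on this event. The same definition applies to $n$ input qubits held in node $a$.

Let $|p\rangle=(|+\rangle+|-\rangle)/\sqrt2$ and $|q\rangle=(|+\rangle-|-\rangle)/\sqrt2$. The transfer uses the standard two-gate circuit [16].

Step (i): Map $|0\rangle\to|+\rangle$ and $|1\rangle\to|-\rangle$ on qubit $a$. Map $|1\rangle\to|p\rangle$ on qubit $b$.

Step (ii): Apply CZ with the loop gate.

Step (iii): Exchange $|+\rangle\leftrightarrow|p\rangle$ and $|-\rangle\leftrightarrow|q\rangle$ on each qubit.

Step (iv): Apply CZ again.

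Step (v): Map $|p\rangle\to|1\rangle$ on qubit $a$. Map $|+\rangle\to|0\rangle$ and $|-\rangle\to|1\rangle$ on qubit $b$.

The two basis states evolve as
$$
\begin{matrix}|01\rangle\\|11\rangle\end{matrix}
\xrightarrow{\rm(i)}\begin{matrix}|{+}p\rangle\\|{-}p\rangle\end{matrix}
\xrightarrow{\rm(ii)}\begin{matrix}|{+}p\rangle\\|{-}q\rangle\end{matrix}
\xrightarrow{\rm(iii)}\begin{matrix}|p{+}\rangle\\|q{-}\rangle\end{matrix}
\xrightarrow{\rm(iv)}\begin{matrix}|p{+}\rangle\\|p{-}\rangle\end{matrix}
\xrightarrow{\rm(v)}\begin{matrix}|10\rangle\\|11\rangle\end{matrix} \tag{13}
$$
For every resonator state with finite $\langle N^2\rangle$, this realizes Eq. (12) with $1-F=O(\Omega^{-2})$ in a time $2\pi/g+O(1/\Omega)$. The resonator is restored to the same accuracy. By repetition, $n$ qubits can be moved between two memories in a time approaching $2\pi n/g$, with $F\to1$ as $\Omega\to\infty$.

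Two variants are faster. First, step (iv) can use the echo gate with qubit $b$ flipped. The leftover displacement then acts only on qubit $a$ and the resonator, which no longer hold the information. If these two need not be reset, we still have $1-F=O(\Omega^{-2})$, and the time is
$$
\tau=\frac{\pi+\sqrt{2\pi}}{g}+O(1/\Omega). \tag{14}
$$

Second, suppose that measurement and feedforward are free. After step (ii), measure qubit $a$ in the basis $|p\rangle,|q\rangle$. Qubit $b$ is left in $x|p\rangle\pm y|q\rangle$ with a known sign, so local pulses complete the transfer [16]. Only one gate is then needed.

*Speed limits.*—We now show that no choice of controls can improve these times by more than a constant factor.

*A). Transfer of $n$ qubits.* Let everything except $R$ and the input start in an arbitrary joint state. This allows any resonator state and any prior entanglement. After a product unitary $U_A\otimes U_B$, the reference is still maximally mixed and uncorrelated with side $B$. The projection by $\Pi$ thus has norm at most $2^{-n}$. Equation (8) and the triangle inequality give
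$$
F\le4^{-n}e^{4gT},\qquad\text{that is,}\qquad T\ge\frac{n\ln4+\ln F}{4g}. \tag{15}
$$
Together with the protocol above, this proves result (a). At any rate above $2g/\ln2$ qubits per unit time, the fidelity decays exponentially in $T$.

Classical communication does not change the scaling either. Allow finitely many rounds of local measurements and free messages. Suppose that the nodes and the resonator start uncorrelated, and that the resonator is in a mixture of coherent states, such as the vacuum or a thermal state. Then
$$
F\le2^{-n}e^{4gT}. \tag{16}
$$

To see this, it suffices by linearity to take pure node states and one coherent state. Let $\nu(\psi)$ be the sum of the Schmidt coefficients of $J\psi$ across $RA|B$. Initially $\nu=1$, because $c_a$ and $c_b$ are in a product of coherent states. As a trace norm, $\nu$ is convex, lower semicontinuous and invariant under product unitaries. By Eq. (8), it grows by at most a factor $e^{2gt}$ in a time $t$.

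Now write $J\psi=\sum_k\lambda_k\,u_k\otimes u_k'$ in Schmidt form. A measurement on node $a$ with Kraus operators $E_m$ gives $\nu(E_m\psi)\le\sum_k\lambda_k\|E_mu_k\|$. Minkowski's inequality yields $\sum_m\nu(E_m\psi)^2\le\nu(\psi)^2$, and the same holds for node $b$. Hence the final sum of $\nu^2$ over all unnormalized measurement branches is at most $e^{4gT}$. A product unit vector has projection at most $2^{-n/2}$ under $\Pi$, so $\|\Pi\psi\|\le2^{-n/2}\nu(\psi)$. Squaring and summing over branches proves Eq. (16).

*B). Transfer of one qubit.* Under the hypotheses of Eq. (15), an argument in the spirit of Ref. [10] gives a better constant for $n=1$. Let $U_j$ be generated by $H_j=V_j+h_j$ alone. Integrating $\dot c=-ig_a\sigma_a$ shows that $\delta=U_acU_a^\dagger-c$ has norm at most $g_at$.

The product $U_aU_b$ is generated by $H_a+U_aH_bU_a^\dagger$. This differs from $H$ by $g_b(\delta\sigma_b^\dagger+\delta^\dagger\sigma_b)$, a block off-diagonal operator of norm at most $g^2t$. Under $U_aU_b$, node $b$ acts before the input is touched, so it remains uncorrelated with $R$. The resulting state lies at an angle of at least $\arccos\frac12=\pi/3$ from the range of $\Pi$. Equation (7) gives
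$$
\tfrac12g^2T^2\ge\tfrac{\pi}{3}-\arccos\sqrt F . \tag{17}
$$
Equations (14) and (17), with $F\to1$, prove result (b).

*C). Very unequal couplings.* Let $n=1$, and let the resonator start in vacuum, as in Ref. [3]. Allow memories, measurements and messages, but no prior entanglement. Let $F_0$ be the probability that the transfer succeeds and the resonator ends in vacuum. We show that
$$
\frac{gT}{\sqrt r}+\Big(1+\frac1r\Big)\frac{g^2T^2}{8}\ \ge\ \frac\pi4-\arccos\sqrt{F_0}. \tag{18}
$$

Represent measurements and messages by unitaries on additional record registers. These unitaries commute with $N$, so Eq. (6) still holds. Let $\psi_i$ be the initial state. Let $\psi_f$ be the normalized projection of the final state onto success and vacuum, so that $|\langle\psi_f|U\psi_i\rangle|=\sqrt{F_0}$.

Let $U_0$ be the same protocol with $V_w$ deleted. The weak node then exchanges only classical messages with the rest, so $R$ and the output end in a separable state. Hence $U_0\psi_i$ is at an angle of at least $\pi/4$ from $\psi_f$.

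Propagate $\psi_i$ forward and $\psi_f$ backward to time $T/2$. Both start with an empty resonator. By Eqs. (6) and (7), deleting $V_w$ changes each propagated state by an angle of at most
$$
g_wT/2+g_w(g_a+g_b)T^2/16 .
$$
The triangle inequality gives Eq. (18). In particular,
$$
gT\ge\sqrt{2\pi}-o(1)\qquad(r\to\infty,\ F_0\to1). \tag{19}
$$
This is the duration of one echo gate. The error estimate (20) below shows that the feedforward protocol attains it.

Without memories or measurements, the bound improves if Eq. (12) and the return to vacuum are required for every input. Some input then makes $U_0\psi_i$ orthogonal to its target. For $w=b$, choose the input orthogonal to the final state of qubit $b$ under $U_0$. For $w=a$, choose it so that qubit $a$ ends with no $|1\rangle$ component under $U_0$. The same argument, with $\pi/2$ in place of $\pi/4$, gives $gT\ge2\sqrt\pi-o(1)$. Two echo gates take $2\sqrt{2\pi}/g$, which is within a factor $\sqrt2$ of this bound.

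These results compare with earlier methods as follows.

(a) As in Ref. [3], the devices may differ and their level spacings stay fixed. The Raman factors $\Delta_j/g_j$ are removed from the duration, and Eq. (14) does not require a vacuum resonator.

(b) By Eq. (7) and the first inequality in Eq. (6), every scheme with bounded mean photon number needs a time at least of order $1/g_w$. Our transfer is faster than all such schemes by a factor of order $\sqrt r$.

(c) The echo gate is about 20% shorter than the loop gate [7–9] at the same force. In the setting of Eq. (19), no further gain is possible at leading order.

*Discussion.*—The error estimate from Eq. (3) is not uniform in $r$, so we now determine how strong the pulses must be. Put $\eta=g_s\sqrt r/\Omega$. Use the echo gate for each CZ, with the strong qubit flipped and the resonator initially empty. We show that
$$
1-F_0=O(\eta^2+1/r), \tag{20}
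$$
with absolute constants, for all $|\Delta_j|\le\Omega$.

We have $g_st_2=O(\sqrt r)$ and $g_wt_2=O(1/\sqrt r)$. Equation (6) gives $\|V_j\psi\|=O(\eta\Omega)$, so the single-qubit pulses can be treated as instantaneous at a cost $O(\eta)$.

First omit the weak qubit. Let $\psi(t)$ evolve from $|\mu\rangle|0\rangle_c$, with $\mu=\pm1$, under $H_s=W_sS_s/2+V_s$ and the flips. Let $\mu(t)=\mu$ in the first half and $\mu(t)=-\mu$ in the second. In each half, $\|(H_s-\mu(t)W_s/2)\psi\|$ is conserved. Therefore
$$
\|(S_s-\mu(t))\psi(t)\|=O(\eta). \tag{21}
$$

The field follows the intended path. Indeed, $\chi=\sigma_s-(\Omega/W_s)S_s$ anticommutes with $S_s$, so $c'=c+(g_s/W_s)S_s\chi$ obeys
$$
[c',H_s]=v_sS_s+(g_s/W_s)[S_s\chi,V_s].
$$
Since $i\mu\dot\alpha_s=v_s\mu(t)$, Eq. (21) shows that $(c'-\mu\alpha_s)\psi$ solves the Schrödinger equation up to a source of norm $O(g_s\eta)$. Replacing $c'$ by $c$ at the endpoints of each half costs $O(g_s/\Omega)$. Hence
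$$
\|(c-\mu\alpha_s(t))\psi(t)\|=O(\eta\sqrt r). \tag{22}
$$

The echo restores the vacuum more accurately than Eq. (22) suggests. Here we adapt the large-field factorization and the atomic echo of Ref. [17]. Exactly,
$$
H_s^2=Q^2+g_s^2|2\rangle\langle2|,\qquad Q=\sqrt{\Delta_s^2/4+(\Omega+g_sc^\dagger)(\Omega+g_sc)} .
$$
The operator $Q$ acts only on the resonator and commutes with $|H_s|$. By Chebyshev's inequality, $|\mu\rangle|0\rangle_c$ lies in the spectral subspace $\mu H_s\ge W_s/4$, apart from a component of norm at most $4g_s/W_s$. On that subspace $H_s=\mu|H_s|$. Wherever $|H_s|\ge W_s/4$, we also have $0\le|H_s|-Q\le4g_s^2/W_s$. Thus, for $|t|\le t_2$,
$$
e^{-iH_st}|\mu\rangle|0\rangle_c=|\mu\rangle\,e^{-i\mu Qt}|0\rangle_c+O(\eta). \tag{23}
$$
The choices $(\mu,t_2/2)$ and $(-\mu,-t_2/2)$ give the same resonator state in Eq. (23). After both flips, $\psi$ therefore returns to $|\mu\rangle|0\rangle_c+O(\eta)$.

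Now include the weak qubit. Let its state $u(t)$ evolve in the classical field $c\to\mu\alpha_s(t)$, that is, under
$$
W_wS_w/2-\mu g_wv_sm(t)(\sigma_w+\sigma_w^\dagger).
$$
By Eq. (22) and $[c,c^\dagger]=1$, the product $\psi\otimes u$ solves the full Schrödinger equation up to a source of norm $O(g_w(\eta\sqrt r+1))$. The integrated error is $O(\eta+r^{-1/2})$.

The classical field term has norm $O(g)$ and derivative $O(g^2)$. By Eq. (3), its part that anticommutes with $S_w$ can be dropped at a cost $O(g/\Omega)$, which is $O(\eta)$. The remainder, $-2\mu v_sv_wm(t)S_w$, produces exactly $e^{i\pi\mu S_w/4}$. Each echo gate thus implements CZ and restores the vacuum with norm error $O(\eta+r^{-1/2})$. Adding the errors of at most two gates and squaring proves Eq. (20). Letting $r\to\infty$, $\eta\to0$ and $\Delta_j/\Omega\to0$ shows that Eq. (19) is sharp.

The scale $\Omega\sim g_s\sqrt r$ cannot be reduced. Consider any protocol that starts from vacuum and uses only pulses of amplitude at most $\Omega$ on each transition, with at most a final measurement and correction. The quantity $N+\sum_j(1-|0\rangle\langle0|_j)$ is changed only by the $|0\rangle\leftrightarrow|2\rangle$ pulses, and its mean changes at a rate of at most $2\Omega$. Hence $\langle N\rangle\le2+2\Omega T$. Comparison with $U_0$ gives
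$$
g_wT\sqrt{3+2\Omega T}\ge\pi/4-\arccos\sqrt F .
$$
For fixed $F>1/2$ and large $r$, a time $T=O(1/g)$ therefore requires $\Omega$ to be at least a constant times $rg=g_s\sqrt r$. This completes result (c).

Equations (8), (15) and (16) do not depend on the rotating-wave approximation or on the selection rules. In the interaction picture of the resonator, $\sigma_j$ may be any time-dependent node operator with $\sigma_j\sigma_j^\dagger+\sigma_j^\dagger\sigma_j\le1$. One only replaces $|1\rangle\langle1|_j$ in $M_j$ by $(1-\sigma_j\sigma_j^\dagger-\sigma_j^\dagger\sigma_j)^{1/2}$. Tuning of the level spacings is already contained in $h_j$, and a classical resonator drive is moved into $h_j$ by a displacement. Parametric driving of the resonator, which amplifies the couplings [18], is not covered.

The speed comes at a cost. Level $|2\rangle$ is occupied throughout, and the resonator holds of order $r$ photons. We have not analyzed the resulting decay errors. In addition, $\Omega$ must remain small compared with the transition frequencies and their differences, which limits the usable $r$ in a given device.

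We end with the size of the gain in the strong-drive limit. With the choice $\Delta_j=10g_j$ of Ref. [3], the Raman steps take $5\pi(1/g_a+1/g_b)$. Equation (14) gives $5.65/g$, which is shorter by a factor $2.78(\sqrt r+1/\sqrt r)$. This factor is $5.6$ for equal couplings and $28$ for $r=100$. For $r\ge13$, the whole transfer is shorter than the time $\pi/2g_w$ needed to exchange one photon with the weak qubit. For equal couplings and resonant qubits, direct exchange through an empty resonator, in a time $\pi/(\sqrt2g)$, remains faster than our protocol. By Eq. (17), it is within a factor $1.54$ of the optimum.

*Conclusion.*—The time needed to transfer $n$ qubits through a single resonator mode is of order $n/\sqrt{g_ag_b}$. Strongly driven flux qubits with fixed level spacings reach this scaling, and no local control, memory or initial resonator state can improve it. For very unequal couplings, we have also found the exact leading constant for one qubit with feedforward and vacuum boundary conditions. The exact constants for measurement-free transfer and for the many-qubit rate remain open.
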